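# Two-Loop Four-Graviton Amplitudes in $\mathcal N=3$ Supergravity and in $\mathcal N=4$ Supergravity with Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the known two-loop four-graviton amplitudes of pure $\mathcal N\ge4$ supergravity in two directions. For pure $\mathcal N=3$ supergravity we integrate the four-dimensional unitarity cuts by residues and obtain the finite remainder in closed form. Unitarity, crossing and standard high-energy power counting determine it up to one number, which multiplies a term with no cuts. We fix that number by assuming an eikonal formula that we verify for $\mathcal N=4,5,6$. For $\mathcal N=4$ supergravity with any number of vector multiplets we obtain the complete amplitude without this assumption. It is a linear combination of the pure $\mathcal N=4,5,6,8$ amplitudes and one rational term.

## I. Introduction

Supersymmetry removes the two-loop ultraviolet divergence of Einstein gravity [1]. At higher orders, explicit calculations have found cancellations that were not anticipated: pure $\mathcal N=4$ supergravity is finite at three loops and first diverges at four [2].

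Much less is known about the finite parts of these amplitudes. The $\mathcal N=8$ four-graviton amplitude has been integrated at two loops [3] and three loops [4]. Boucher-Veronneau and Dixon obtained the two-loop amplitudes of pure $\mathcal N=4,5,6$ supergravity from the double copy [5]. Since then, two-loop results have appeared for Einstein gravity [6] and for the anomalous sectors of pure $\mathcal N=4$ supergravity [7]. For $\mathcal N=4$ supergravity with matter, the two-loop integrands and ultraviolet divergences are known [8,9].

To our knowledge, the finite part of the two-loop helicity-conserving amplitude has not been given for the matter-coupled theories, or for any theory with $0<\mathcal N<4$. The method of ref. [5] cannot reach $\mathcal N<4$, because it needs $\mathcal N=4$ super-Yang-Mills theory (sYM) as one factor.

Here we treat $\mathcal N=4$ supergravity with $n_V$ vector multiplets, which completes the list of ungauged theories with $\mathcal N\ge4$, and pure $\mathcal N=3$ supergravity. The finite remainders are eqs. (6.1) and (6.2), with the new function given in eq. (6.4). The $\mathcal N=3$ result contains one constant whose value, eq. (7.4), rests on an assumption.

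For $\mathcal N=3$ we subtract a combination of known amplitudes with the same particle content, and evaluate the cuts [10] of the finite difference directly. We parametrize phase space by rotations of spinors, as in ref. [11]. The use of residues builds on spinor integration at one loop [12].

Section II collects the one-loop results and the two-loop cuts. Section III explains the method on the known case of $\mathcal N=5$ supergravity. Sections IV and V treat $\mathcal N=3$ supergravity and $\mathcal N=4$ supergravity with matter. Section VI gives the finite remainders, section VII examines their small-angle limits, and section VIII concludes. Two appendices contain an angular integral and the cancellation of spurious poles.

## II. Review of one-loop amplitudes and two-loop cuts

We take helicities $(1^-,2^-,3^+,4^+)$, with $s=(k_1+k_2)^2$, $t=(k_2+k_3)^2$ and $u=(k_1+k_3)^2$. We use the four-dimensional helicity scheme in $D=4-2\epsilon$, and write

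$$
M_{\mathcal N}=M^{\rm tree}\big[1+\lambda R^{(1)}_{\mathcal N}+\lambda^2R^{(2)}_{\mathcal N}+\dots\big],\qquad
M^{\rm tree}=8\pi G\,\frac{\langle12\rangle^4[34]^4}{stu},\qquad \lambda=\frac G{2\pi}. \tag{2.1}
$$

Infrared divergences exponentiate [13], so the remainder

$$
F_{\mathcal N}=\lim_{\epsilon\to0}\Big[R^{(2)}_{\mathcal N}-\tfrac12\big(R^{(1)}_{\mathcal N}\big)^2\Big] \tag{2.2}
$$

is finite. The functions $F_8,F_6,F_5,F_4$ are listed in section V of ref. [5] in this normalization, and we take them as input.

The one-loop amplitude is additive over the spectrum. For helicities $(2,\frac32,1,\frac12,0)$, the multiplicities in $\mathcal N=3,4,5,8$ supergravity obey

$$
(1,3,3,1,0)=\tfrac52(1,4,6,4,2)-\tfrac53(1,5,10,11,10)+\tfrac16(1,8,28,56,70). \tag{2.3}
$$

Write $R^{(1)}_{\mathcal N}=R^{(1)}_8+\delta_{\mathcal N}+O(\epsilon)$. The known results [5,14] and eq. (2.3) give

$$
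\delta_6=d,\qquad \delta_5=\tfrac32d,\qquad \delta_4=2d+v,\qquad \delta_3=\tfrac52(d+v), \tag{2.4}
$$

where, with $\mathcal L=\ln(-u)-\ln(-t)$ and $\chi=tu/s^2$,

$$
d=\frac{tu}{s}(\mathcal L^2+\pi^2),\qquad v=\frac{tu}{s}\Big[1+\frac{u-t}{s}\mathcal L-\chi(\mathcal L^2+\pi^2)\Big]. \tag{2.5}
$$

We will need only the $t$-channel cuts. Set $t=1$ and $x=-u/t$, so that $0<x<1$. A bar means one minus the variable, and an asterisk denotes complex conjugation.

For a cut through $m$ momenta $\ell_i$, let $U_i=\langle3\,\ell_i\rangle$ and $V_i=\langle2\,\ell_i\rangle$. Momentum conservation makes $U$ and $V$ orthonormal vectors in $\mathbb C^m$. Normalized phase space is the invariant average $\langle\cdots\rangle$ over such pairs. The products with legs 1 and 4 are

$$
\tilde U_i=\sqrt{\bar x}\,U_i+\sqrt x\,V_i,\qquad \tilde V_i=\sqrt{\bar x}\,V_i-\sqrt x\,U_i . \tag{2.6}
$$

With the supersymmetric delta function removed, the MHV trees are [15]

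$$
T_2=\frac{\varphi_{12}}{U_1V_1U_2V_2},\qquad T_3=\sum_{\text{cyclic }(ijl)}\frac{\varphi_{ij}\varphi_{jl}}{U_iV_iU_lV_l},\qquad \varphi_{ij}=\frac{n_{ij}^*}{n_{ij}},\qquad n_{ij}=U_iV_j-U_jV_i. \tag{2.7}
$$

We write $\tilde T_m$ for the same functions of $\tilde U,\tilde V$.

In the state sum [16], each $SU(8)$ index is carried by leg 1 and by one cut leg $i$. This gives a factor $a_i=\tilde U_iU_i^*/\sqrt{\bar x}$, and $\sum_ia_i=1$. Truncation to $\mathcal N$ supersymmetries forces $k=8-\mathcal N$ of the indices onto the same leg. The summed product of trees is therefore

$$
M^{\rm tree}(8\pi G)^{m-1}\,x\bar x\;\tilde T_mT_m^*\sum_ia_i^k .
$$

For $\mathcal N=8$ we may put $k=1$.

The phase-space volumes are $1/(8\pi)$ and $1/(256\pi^3)$, and the symmetry factors are $1/m!$. The loop in the two-particle cut, and the MHV tree in the three-particle cut, can be on either side. Unitarity then reads

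$$
\operatorname{Im}R^{(2)}_{\mathcal N}=2\pi x\bar x\,\Big\langle\tilde T_2T_2^*\,a_1^k\operatorname{Re}R^{(1)}_{\mathcal N}(|V_1|^2)\Big\rangle+\frac\pi6x\bar x\,\Big\langle\tilde T_3T_3^*\sum_ia_i^k\Big\rangle . \tag{2.8}
$$

The argument of $R^{(1)}$ is its value of $x$. Anomalous one-loop amplitudes do not appear, because they multiply vanishing trees.

Equation (2.8) is infrared divergent for each theory. We use it only for linear combinations in which all state multiplicities cancel. The soft poles of the one-loop amplitude, and the soft regions of the three-particle cut, are universal factors times the one-loop cut integrand. The forward singularity of the two-particle cut is a universal factor times the one-loop amplitude. All of these cancel in such a combination, also in $D$ dimensions. The remaining integrals converge and can be evaluated at $D=4$.

## III. Two-loop $\mathcal N=5$ supergravity

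As preparation, we recompute the absorptive part of

$$
\Delta'=R_5^{(2)}-\tfrac32R_6^{(2)}+\tfrac12R_8^{(2)} . \tag{3.1}
$$

Let $e_2=a_1a_2+a_2a_3+a_3a_1$ and $e_3=a_1a_2a_3$. The three-particle state sums are

$$
\begin{aligned}
\textstyle\sum a_i^2&=1-2e_2, & \textstyle\sum a_i^4&=1-4e_2+2e_2^2+4e_3,\\
\textstyle\sum a_i^3&=1-3e_2+3e_3,\quad & \textstyle\sum a_i^5&=1-5e_2+5e_2^2+5e_3-5e_2e_3 .
\end{aligned} \tag{3.2}
$$

The three-particle cut of $\Delta'$ thus has weight $3e_3$.

In the two-particle cut, $R_8^{(1)}$ drops out because it is symmetric under $\ell_1\leftrightarrow\ell_2$. The remaining weight is $g(a_1,|V_1|^2)$, with $g(a,z)=-\frac32a^2\bar a\operatorname{Re}d(z)$. Both weights are divisible by $\prod_i\tilde U_i$, so they remove the poles of $\tilde T_m$ at $\tilde U_i=0$.

The measure is invariant under $V\to\zeta V$ with $|\zeta|=1$, so we may average over $\zeta$. The phases $\varphi_{ij}$ rotate oppositely on the two sides of the cut, and the rest of $T_m^*$ supplies $\zeta^2$. The integrand is rational in $\zeta$, with poles only at $\tilde V_i=0$.

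The pole from leg 1 lies at $\zeta=\sqrt{x/\bar x}\,U_1/V_1$. It is inside the unit circle when

$$
y\equiv z-x>0,\qquad z\equiv\frac{|V_1|^2}{|U_1|^2+|V_1|^2}. \tag{3.3}
$$

At this pole $\tilde U_1=U_1/\sqrt{\bar x}$ and $\tilde V_j=\sqrt x\,n_{1j}/V_1$.

For $m=2$ the variable $z$ is uniformly distributed. At the pole $a_1=\bar z/\bar x$ and $a_2=y/\bar x$, and the residue is $1/(z\bar zy)$ times the weight. Adding the pole from leg 2 gives

$$
\big\langle\tilde T_2T_2^*\,g\big\rangle=\int_x^1\frac{dz}{z\bar zy}\Big[g\Big(\frac{\bar z}{\bar x},z\Big)+g\Big(\frac y{\bar x},\bar z\Big)\Big]. \tag{3.4}
$$

For $m=3$ we allow any weight $e_3P$, with $P$ a symmetric polynomial in the $a_i$. The three poles contribute equally. Let $\rho=(\ell_2+\ell_3)^2$. At the first pole, orthonormality gives $\sum_jn_{1j}^*\tilde U_j=-y\bar\rho/(\sqrt{\bar x}V_1)$. Its contribution to the average of $\zeta^2\tilde U_1\tilde U_2\tilde U_3\tilde T_3$ is then

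$$
-\theta(y)\,\frac{y\bar\rho\,U_1\varphi_{23}}{\bar x^{3/2}V_1^2\,n_{12}n_{13}} . \tag{3.5}
$$

On the other side we use the standard one-term form of the five-point amplitude,

$$
(U_1U_2U_3T_3)^*=\frac{U_1V_1^*V_2U_2^*-\text{c.c.}}{(V_1V_2V_3\,n_{12}n_{13}n_{23})^*}. \tag{3.6}
$$

Put $e=(\sqrt{\bar z},\sqrt z)$ and $e_\perp=(-\sqrt z,\sqrt{\bar z})$, and parametrize the spinors $(U_i,V_i)$, for $i=1,2,3$, as

$$
\sqrt{\bar\rho}\,e,\qquad \sqrt\rho\,\xi\,e+\eta\,e_\perp,\qquad -\sqrt\rho\,\eta^*e+\xi^*e_\perp .
$$

The measure is $2\bar\rho\,d\rho\,dz$ times the uniform measure on $|\xi|^2+|\eta|^2=1$. The numerator in eq. (3.6) becomes $\bar\rho\sqrt{\rho z\bar z}\,(\eta\xi^*-\eta^*\xi)$. With $r=\rho z/\bar z$ and $w=\sqrt r\,\eta/\xi$, we obtain

$$
\big\langle\tilde T_3T_3^*\,e_3P\big\rangle=\frac6{\bar x^3}\int_x^1dz\,\frac{y\bar z}{z^2}\int_0^1\frac{d\rho}\rho\,J[P], \tag{3.7}
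$$

$$
J[P]=\int\frac{d^2w}\pi\Big(\frac1w-\frac1{w^*}\Big)\frac{rP}{(r+w^*)(1-w)} . \tag{3.8}
$$

Here $P$ is evaluated at the pole, where

$$
\bar xa_1=\bar\rho\bar z,\qquad \bar xa_2=\frac{\bar z\,(\rho-wy/z)(\rho-w^*)}{\rho\,(1+ww^*/r)} . \tag{3.9}
$$

Appendix A gives $J[1]=2\ln(1+r)+2r\ln(1+1/r)$, so that

$$
\frac12\int_0^1\frac{d\rho}\rho J[1]=\operatorname{Li}_2(z)+\tfrac12\ln^2\bar z-\ln\bar z-\frac z{\bar z}\ln z . \tag{3.10}
$$

The two-particle cut contributes $-3\pi x\bar x^{-2}\int_x^1dz\,[\ln^2z+y\bar zz^{-2}\ln^2\bar z]$. Its $\ln^2\bar z$ term cancels the one from eq. (3.10). The $z$ integral then gives

$$
\operatorname{Im}\Delta'=\frac{6\pi x}{\bar x^2}\Big\{(1+x)\big[\zeta_3-\operatorname{Li}_3(x)\big]+2\big[x\zeta_2-\operatorname{Li}_2(x)+x\ln x+\bar x\ln\bar x\big]\Big\}. \tag{3.11}
$$

In the notation of ref. [5], $\Delta'=-x\,(f_{5,t}-\frac32f_{6,t})+\frac38d^2$, with each $f$ summed over its degrees. The imaginary part of that expression agrees with eq. (3.11) term by term.

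## IV. Two-loop $\mathcal N=3$ supergravity

Equation (2.3) suggests the combination

$$
\Delta=R_3^{(2)}-\tfrac52R_4^{(2)}+\tfrac53R_5^{(2)}-\tfrac16R_8^{(2)} . \tag{4.1}
$$

By eq. (3.2), its three-particle weight is $-5e_2e_3$. By eq. (2.4), its two-particle weight is

$$
g(a,z)=\tfrac52\big[a^3\bar a^2\operatorname{Re}d(z)-a^4\bar a\operatorname{Re}v(z)\big]. \tag{4.2}
$$

The formulas of section III apply, and give

$$
\operatorname{Im}\Delta=\frac{5\pi x}{\bar x^4}\,C(x),\qquad C(x)=\int_x^1dz\,\Big[K_2-\frac{2y\bar z}{z^2}K_3\Big]. \tag{4.3}
$$

The two-particle term follows from eq. (3.4):

$$
K_2=(y\bar z-z)\ln^2z-(1-z^2)\ln z-\bar z^2+\frac{y^2\bar z^2}{z^2}\Big(1-\frac y{z^2}\Big)\ln^2\bar z-\frac{y^3\bar z}{z^3}\big[(2-z)\ln\bar z+z\big]. \tag{4.4}
$$

The three-particle term is $K_3=\frac12\bar x^2\int_0^1J[e_2]\,d\rho/\rho$. We write $e_2=a_1\bar a_1+a_2a_3$. The first piece is independent of $w$, and the second is integrated in eq. (A.4). The $\rho$ integral involves only rational functions and powers of $\rho$ times $\ln(1+r)$ or $\ln(1+1/r)$. It gives

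$$
\begin{aligned}
K_3={}&y\bar z\Big(1-\frac y{z^2}\Big)\Big[\operatorname{Li}_2(z)+\tfrac12\ln^2\bar z\Big]
-\frac{3y^2+3y\bar z(4-2z+z^2)+\bar z^2(4-z+z^2)}{6z^2}\ln\bar z\\
&-\frac{z\,[\,3y(2-z)+1-4z+z^2\,]}{6\bar z}\ln z+\frac{3y^2\bar z-3y(2-z)^2-(4-7z+z^2)}{6z}.
\end{aligned} \tag{4.5}
$$

The $\ln^2\bar z$ terms again cancel between the two cuts. What remains is a sum of Laurent polynomials in $z$ multiplying $\operatorname{Li}_2(z)$, $\ln^2z$, $\ln z$, $\ln\bar z$ and 1. Integrating by parts,

$$
C(x)=P_3\big[\operatorname{Li}_3(x)-\zeta_3\big]+P_2\operatorname{Li}_2(x)+P_1\ln\bar x+P_0+C_{tu}(x), \tag{4.6}
$$

where

$$
\begin{aligned}
P_3(x)&=-2(1+8x+5x^2),\\
P_2(x)&=-\tfrac13(22+35x-42x^2-5x^3),\\
P_1(x)&=\frac{\bar x\,(4-11x+173x^2-47x^3-59x^4)}{18x^2},\\
P_0(x)&=\frac{\bar x\,(4-63x-8x^2+45x^3)}{18x}-\frac{\zeta_2}3\,x(1-12x+x^2),\\
C_{tu}(x)&=\frac{x(1-x^2)}6\ln^2x-\frac{x(5-48x+5x^2)}{18}\ln x .
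\end{aligned} \tag{4.7}
$$

This result passes two checks. First, the apparent poles of $C$ at $x=0$ cancel, and $C=O(\bar x^5\ln\bar x)$ as $x\to1$.

Second, $C_{tu}$ determines the double discontinuity in $t$ and $u$, which must be symmetric under $t\leftrightarrow u$. This requires $C_{tu}/x^2$ to be odd under $x\to1/x$, and it is. The calculation did not impose this property, and it holds only after the two cuts are added.

## V. Two-loop $\mathcal N=4$ supergravity with matter

The theory with $n_V$ vector multiplets is the double copy of $\mathcal N=4$ sYM with Yang-Mills theory reduced from $4+n_V$ dimensions [8]. At two loops one replaces the planar and nonplanar double-box color factors by numerators that are independent of the loop momenta. Every color factor with a triangle or bubble subgraph is replaced by zero [5,8].

More generally, let the second gauge theory have $n_s$ scalars from dimensional reduction and $n_f$ adjoint Majorana fermions. Pure $\mathcal N=4,5,6,8$ supergravity correspond to

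$$
(n_s,n_f)=(0,0),\quad(0,1),\quad(2,2),\quad(6,4). \tag{5.1}
$$

Related decompositions of gauge-theory integrands appear in refs. [9,17].

A scalar flavor loop gives a factor $n_s$, and a fermion trace gives $n_f$. A scalar exchanged across a fermion loop gives $n_sn_f$. Two fermion loops can only be joined in a one-particle-reducible graph. One loop of such a graph has at most three attachments, so its color factor is replaced by zero.

There is therefore no $n_f^2$ term, and to all orders in $\epsilon$

$$
R^{(2)}=R_{00}+n_sR_{10}+n_fR_{01}+n_sn_fR_{11}+n_s^2B . \tag{5.2}
$$

The four theories (5.1) determine the first four coefficients in terms of $B$. In particular,

$$
6R_{10}=3R_4^{(2)}-8R_5^{(2)}+6R_6^{(2)}-R_8^{(2)}+12B .
$$

Setting $n_f=0$ and $n_s=n_V$ gives

$$
R^{(2)}_{4,n_V}=\Big(1+\frac{n_V}2\Big)R_4^{(2)}-\frac{4n_V}3R_5^{(2)}+n_VR_6^{(2)}-\frac{n_V}6R_8^{(2)}+n_V(n_V+2)\,B . \tag{5.3}
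$$

It remains to compute $B$. The surviving $n_s^2$ graphs are bow-ties, in which two scalar loops meet at the quartic vertex and each carries two external legs. Other distributions of the legs give scaleless integrals or triangle subgraphs.

A bow-tie is a product of two one-loop form factors, each fixed by its $D$-dimensional two-particle cut. The form factor vanishes for a pair of opposite helicities, by angular momentum conservation. Only the $s$ channel contributes.

Each of the three gravity trees in the iterated cut is $8\pi G\,\mathcal K$ times a gauge-theory factor. Here $\mathcal K$ is the $\mathcal N=4$ sYM kinematic factor, equal to $\langle12\rangle^2[34]^2$ for the external states. It obeys the sewing relation $\sum\mathcal K\mathcal K=s^2\mathcal K$ [18].

The middle tree has the factor $-1/s$. The left tree has $\mu^2\langle12\rangle^2/[s(2\ell\cdot k_1)(2\ell\cdot k_2)]$, up to a sign that cancels against the right tree, where $\mu$ is the $(-2\epsilon)$-dimensional part of $\ell$. Partial fractions reduce the left loop to the finite $\mu^2$ triangle:

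$$
\frac12\int\frac{d^D\ell}{i(2\pi)^D}\,\frac{\mu^2\langle12\rangle^2}{s\,(2\ell\cdot k_1)(2\ell\cdot k_2)\,\ell^2(\ell-k_1-k_2)^2}=-\frac{\langle12\rangle^2}{32\pi^2s^2}+O(\epsilon). \tag{5.4}
$$

Multiplying the factors together,

$$
\lambda^2B\,M^{\rm tree}=(8\pi G)^3s^4\mathcal K\Big(-\frac1s\Big)\frac{\langle12\rangle^2[34]^2}{(32\pi^2s^2)^2},\qquad\text{so}\qquad B=-\frac{tu}4+O(\epsilon). \tag{5.5}
$$

## VI. Infrared poles and finite remainders

Equations (4.1) and (5.3) express each new amplitude as a combination $\sum c_{\mathcal N}R^{(2)}_{\mathcal N}$ plus a finite term. In both cases $\sum c_{\mathcal N}=1$, and the same coefficients give the one-loop amplitude. The infrared poles therefore have the form required by eq. (2.2).

Subtracting the square of the one-loop amplitude leaves the finite term $\frac12\sum c_{\mathcal N}\delta_{\mathcal N}^2-\frac12(\sum c_{\mathcal N}\delta_{\mathcal N})^2$. With eq. (2.4), we find

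$$
\boxed{\,F_{4,n_V}=\Big(1+\frac{n_V}2\Big)F_4-\frac{4n_V}3F_5+n_VF_6-\frac{n_V}6F_8-\frac{n_V(n_V+2)}8\,(v^2+2tu)\,} \tag{6.1}
$$

$$
\boxed{\,F_3=\tfrac52F_4-\tfrac53F_5+\tfrac16F_8-\tfrac58\,v\,(2d+3v)+\Delta\,} \tag{6.2}
$$

Both formulas hold in all three channels.

We now reconstruct $\Delta$ from eq. (4.6). Define the harmonic polylogarithms

$$
\begin{aligned}
H_0&=\ln X, & H_2&=\zeta_2\ln X-\zeta_3-\int_0^X\frac{H_1(X')\,dX'}{1+X'},\\
H_1&=\tfrac12(\ln^2X+\pi^2),\qquad & H_3&=\int_0^X\frac{H_2(X')\,dX'}{1+X'} .
\end{aligned} \tag{6.3}
$$

They are real for $X>0$. For $X=s/t$ they are continued according to $\ln X=\ln(-s)-\ln(-t)$, with the usual prescription, and similarly for $X=s/u$.

In the $t$ channel $s/t=-\bar x+i0$. There the imaginary parts of $H_0,\dots,H_3$ are $\pi$ times $1$, $\ln\bar x$, $\operatorname{Li}_2(x)$ and $\operatorname{Li}_3(x)-\zeta_3$, as differentiation shows. Our result is

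$$
\boxed{\begin{aligned}
\Delta=-5tu\,\bigg\{&\frac{t^4}{s^4}\sum_{j=0}^3P_j\Big(\!-\frac ut\Big)H_j\Big(\frac st\Big)+\frac{u^4}{s^4}\sum_{j=0}^3P_j\Big(\!-\frac tu\Big)H_j\Big(\frac su\Big)\\
&+\frac\chi{36}\Big[\frac{2(t-u)}s\mathcal L+5+38\chi\Big](\mathcal L^2+\pi^2)\\
&-\frac23\zeta_3\,\chi(1+10\chi)-\Big(\frac{74}3\zeta_2+\frac{50}9\Big)\chi+\frac72\zeta_2+\frac{11}{18}\bigg\}-c\,tu ,
\end{aligned}} \tag{6.4}
$$

where $c$ is a real constant.

In the $t$ channel, the first sum reproduces the $P_j$ terms of eq. (4.6), and the second sum is real. The second line reproduces $C_{tu}$. The $u$-channel cut follows by symmetry. Appendix B shows that the braces vanish at $s=0$, so that $\Delta\to c\,t^2$ there.

To see that $c$ is the only freedom, let $E$ be the difference between the true $\Delta$ and eq. (6.4). Like all massless two-loop four-point integrals [19], $E/s^2$ is polylogarithmic in $-t/s$, with singularities only at $0$, $1$ and $\infty$. It is real in the $t$ and $u$ channels, which are the intervals $(1,\infty)$ and $(-\infty,0)$.

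Crossing at fixed $s$ and at fixed $u$ then connects all three channels through the upper half plane. Crossing at fixed $t$ connects the $u$ and $s$ channels through the lower half plane. By Schwarz reflection $E$ is single valued, and hence rational. Symmetry under $t\leftrightarrow u$ makes it $s^2$ times a Laurent polynomial in $\chi$.

Two standard properties of high-energy scattering truncate this polynomial. As $u\to0$, the leading power comes from graviton ladders and is the same in every theory [20], so $\Delta/t^2\to0$. Equation (6.4) also has this property. This excludes $\chi^n$ for $n\le0$.

As $s\to0$, the exchange of $n$ particles with spins $j_i$ grows at most as $t^{\sum j_i-n+1}$, up to logarithms. At two loops $n\le3$. We apply this bound to the $\mathcal N=3$ amplitude $M(h^-,\psi^-,\psi^+,h^+)$, where $\psi$ is the spin-$\frac12$ state. By supersymmetry its modulus is $|u/s|^{3/2}$ times that of the four-graviton amplitude, so its tree scales as $t^{-1/2}$.

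The exchange carries three units of R charge, and a state of charge $Q$ has spin $2-|Q|/2$. The growth is therefore at most $t^{5/2}$, and $R_3^{(2)}=O(t^3)$ up to logarithms. The $\mathcal N\ge4$ terms grow only as $t^2$ [5]. This excludes $\chi^n$ for $n\ge2$, and leaves $E\propto tu$.

## VII. Forward- and backward-scattering limits

In the helicity-conserving limit $u\to0$ in the $t$ channel, eq. (6.4) becomes

$$
\Delta\to-5tu\Big[-\tfrac{11}2\zeta_4+\tfrac72\zeta_2+\tfrac12+i\pi(2\zeta_3-3)\Big]-c\,tu . \tag{7.1}
$$

There is no logarithm at this order. Thus $\Delta$, like $B$, gives only a contact term in impact-parameter space at the classical order.

The two-loop classical phase is linear in the one- and two-loop amplitudes, and it is the same for $\mathcal N=4,5,6,8$ [21]. Since $\sum c_{\mathcal N}=1$, the universal $O(G^3)$ deflection angle extends to $\mathcal N=3$, for any $c$, and to $\mathcal N=4$ with any $n_V$.

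At the next power there is a further check. Bartels, Lipatov and Sabio Vera predicted that the two-loop $u^2\ln^4(t/u)$ term is proportional to $(\mathcal N-3)(\mathcal N-4)$ [22]. These coefficients cancel in eq. (4.1), and eq. (6.4) indeed has no such term. This confirms their prediction for $\mathcal N=3$.

The constant $c$ is visible in the helicity-violating limit $s\to0$. Let $q$ be the complex transverse momentum, with $|q|^2=-s$. The fastest-growing component of the tree superamplitude is proportional to $q^k/|q|^2$, and its Fourier transform falls as $|b|^{-k}$.

Multiply this by the eikonal phase $|b|^{-2iGt}$ [20] and transform back. Up to factors independent of $k$, the tree is multiplied by $\Gamma(k)/\Gamma(k+iGt)$. Graviton ladders therefore give

$$
\frac{M_{\mathcal N}}{M_8}\to\prod_{j=1}^{7-\mathcal N}\frac j{j+iGt},\qquad F_{\mathcal N}-F_8\to-2\pi^2t^2\sum_{j=1}^{7-\mathcal N}\frac1{j^2}. \tag{7.2}
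$$

At one loop this agrees with eq. (2.4), since $d\to-2\pi it$ and $v\to i\pi t/3$. At two loops, expanding the $t$-channel functions of ref. [5] and using eq. (6.1) gives

$$
\begin{gathered}
F_6-F_8\to-2\pi^2t^2,\qquad F_5-F_8\to-\tfrac52\pi^2t^2,\\
F_{4,n_V}-F_8\to\Big[-\frac{49\pi^2}{18}+\frac{\pi^2n_V^2}{72}+\frac{(n_V+2)^2}4\Big]t^2 .
\end{gathered} \tag{7.3}
$$

For the pure theories these limits equal eq. (7.2), except for the rational term in $\mathcal N=4$ supergravity.

That term is the pole expected from exchange of the supergravity scalar between two anomalous one-loop vertices, each proportional to $n_V+2$ [23]. Its appearance as a perfect square checks both the sign and the size of $B$ in eq. (5.5).

Pure $\mathcal N=3$ supergravity has no scalar to exchange. We therefore **assume** that eq. (7.2) holds for it without correction, so that $F_3-F_8\to-\frac{205}{72}\pi^2t^2$. Equations (6.2) and (7.3) give $F_3-F_8\to(\frac52-\frac{235}{72}\pi^2+c)\,t^2$. Hence

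$$
c=\frac{5\pi^2}{12}-\frac52 . \tag{7.4}
$$

We have not proved that no other contribution arises at this order. If one does, it changes only the value of $c$.

## VIII. Conclusions

We have obtained the two-loop four-graviton amplitude of $\mathcal N=4$ supergravity with arbitrary matter content. Together with refs. [3,5], this gives the amplitude in every ungauged theory with $\mathcal N\ge4$.

For pure $\mathcal N=3$ supergravity we have derived the amplitude up to a constant multiple of $tu\,M^{\rm tree}$, and fixed that constant under the assumption stated in section VII. The calculation needed only four-dimensional trees, one-loop amplitudes and elementary integrals. The same cut formulas reproduce the known absorptive part for $\mathcal N=5$.

A $D$-dimensional calculation of $c$ would remove the assumption. It would also be interesting to continue to $\mathcal N=2$ and $\mathcal N=1$. Equation (3.7) covers every term in their state sums that is divisible by $e_3$. The one further structure is $e_2^3$, which survives in the soft limit and so requires an infrared subtraction.

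## Appendix A: The angular integral

Put $h=\bar xa_2$ and $h_0=\bar x\bar a_1=y+\rho\bar z$, and regard $h(w,w^*)$ in eq. (3.9) as a function of two independent variables. For a polynomial $f$, define

$$
\mathcal G(\mu,\nu)=\bigg(\int_0^{h(\mu,\mu^*)}+\int_{h_0}^{h(\nu,\nu^*)}\bigg)\frac{f(h)\,dh}{h-h(\mu,\nu^*)} . \tag{A.1}
$$

Its logarithmic part is $f(h(\mu,\nu^*))\ln\sin^2(\theta/2)$. Here $\theta$ is the angle between $\mu$ and $\nu$ on the sphere with stereographic coordinate $w/\sqrt r$. We use the identity

$$
\begin{aligned}
&\int\frac{d^2w}\pi f(h)\Big[\frac1{w-\mu}-\frac1{w-\mu'}\Big]\Big[\frac1{w^*-\nu^*}-\frac1{w^*-\nu'^*}\Big]\\
&\qquad=-\mathcal G(\mu,\nu)+\mathcal G(\mu,\nu')+\mathcal G(\mu',\nu)-\mathcal G(\mu',\nu') .
\end{aligned} \tag{A.2}
$$

To prove it, note that both sides are polynomial in the coefficients of the two linear factors of $h$. It suffices to take these factors to be complex conjugates, and then to rotate the sphere so that $h=h_0/(1+|w|^2/r)$.

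The azimuthal average of $1/[(w-\mu)(w^*-\nu^*)]$ is

$$
\frac{\theta(|w|-|\mu|)-\theta(|\nu|-|w|)}{|w|^2-\mu\nu^*}.
$$

Changing variables from $|w|^2$ to $h$ gives $-\mathcal G(\mu,\nu)$, plus terms that depend on only one of $\mu,\nu$. Those terms cancel in eq. (A.2).

The kernel in eq. (3.8) equals

$$
\frac1{w-1}\Big[\frac1{w^*}-\frac1{w^*+r}\Big]+\Big[\frac1w-\frac1{w-1}\Big]\frac r{w^*+r}.
$$

The function $\mathcal G$ vanishes for antipodal points. The antipodal map $w\to-r/w^*$ exchanges $a_2$ and $a_3$, and pairs up the remaining terms. Thus, for symmetric $f$,

$$
J[f]=-2\,\mathcal G(1,0)-2r\,\mathcal G(1,\infty). \tag{A.3}
$$

With $p=y-\rho z$, the values needed are

$$
h(0,0)=\rho\bar z,\quad h(\infty,\infty)=y,\quad h(1,1)=\frac{p\bar\rho}{1+r},\quad h(1,0)=-\frac{p\bar z}z,\quad h(1,\infty)=p .
$$

Taking $f=1$ gives the expression for $J[1]$ in section III. Taking $f=h(h_0-h)$ gives

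$$
\begin{aligned}
\tfrac12\bar x^2J[a_2a_3]={}&-\frac{py\bar z}{z^2}\ln(1+r)+p\rho\,r\ln\Big(1+\frac1r\Big)-p\rho(\bar\rho+\rho z)+\frac{py\bar z}z\\
&+\frac{y^2+\rho^3z\bar z}2-\frac{p^2\bar\rho\bar z}{2z}\Big(1+\frac1{\bar z+\rho z}\Big).
\end{aligned} \tag{A.4}
$$

## Appendix B: Cancellation of the poles at $s=0$

Let $L=\ln x$, which vanishes at $s=0$. From the definitions (6.3) at $X=s/t$,

$$
H_2=-LH_1+\big[\zeta_2-\operatorname{Li}_2(\bar x)\big]H_0+\operatorname{Li}_3(\bar x)-\zeta_3,\qquad H_3=-\tfrac12L^2H_1+\beta_3H_0+\gamma_3 .
$$

The functions $\beta_3$ and $\gamma_3$ are analytic at $L=0$ and vanish there. They obey

$$
\frac{d\beta_3}{dL}=\zeta_2-\operatorname{Li}_2(\bar x)-\frac{xL^2}{2\bar x},\qquad \frac{d\gamma_3}{dL}=\operatorname{Li}_3(\bar x)-\zeta_3+\frac{x\beta_3}{\bar x}.
$$

Solving in powers of $L$,

$$
\begin{aligned}
\operatorname{Li}_2(\bar x)&=-L-\tfrac14L^2-\tfrac1{36}L^3+O(L^5),\\
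\operatorname{Li}_3(\bar x)&=-L-\tfrac38L^2-\tfrac{17}{216}L^3-\tfrac5{576}L^4+O(L^5),\\
\gamma_3&=-\zeta_3L+\zeta_2\operatorname{Li}_2(\bar x)-\tfrac78L^2-\tfrac{11}{36}L^3-\tfrac{209}{3456}L^4+O(L^5).
\end{aligned} \tag{B.1}
$$

Because $C=O(\bar x^5\ln\bar x)$, we have through order $L^4$

$$
\sum_jP_jH_j=-C_{tu}H_0+P_3\gamma_3+P_2\big[\operatorname{Li}_3(\bar x)-\zeta_3\big].
$$

Under $t\leftrightarrow u$, $L\to-L$ and $H_0\to H_0-\mathcal L$. Since $C_{tu}/x^2$ is odd, $\ln(-s)$ cancels between the two sums in eq. (6.4). The first two lines inside the braces add up to

$$
\chi^2\Big[\tfrac{20}3\zeta_3-\Big(\tfrac23\zeta_3+\tfrac{74}3\zeta_2+\tfrac{50}9\Big)L^2-\Big(\tfrac1{18}\zeta_3+\tfrac{50}9\zeta_2+\tfrac{29}{27}\Big)L^4\Big]+O(s\ln^2s). \tag{B.2}
$$

With $\chi^{-1}=-L^2-L^4/12+\dots$, this cancels the third line.
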